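\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{col}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{proofof}[1]{\par\smallskip\noindent{\bf Proof of #1.}}{\par\rightline{$\blacksquare$}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Time regularity of L\'evy-type evolution in Hilbert spaces without diagonal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Hilbert space valued solution of $dX=AX\,dt+dZ$, where the L\'evy process $Z$ may live in a larger space. We prove that $X$ is cylindrically c\`adl\`ag if and only if the semigroup satisfies a maximal inequality with respect to the L\'evy measure. This holds for every $C_0$ semigroup when $Z$ is $\alpha$-stable, $0<\alpha<2$, and for every cylindrical L\'evy process when the semigroup is analytic. No diagonal structure, symmetry or moments are assumed. In the stable case we also determine all bounded operators $C$ for which $CX$ has a c\`adl\`ag modification. Examples show that the maximal inequality can fail for the heat semigroup, and that the criterion is false for general semigroups and general noise.
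\end{abstract}

\section{Introduction}

Consider the linear equation
\begin{equation}\label{eq}
dX_t=AX_t\,dt+dZ_t,\qquad t\in[0,1],\quad X_0=0 .
\end{equation}
Here $A$ generates a $C_0$ semigroup $(S(t))_{t\ge0}$ on a real separable Hilbert space $H$. The noise $Z$ is a L\'evy process with L\'evy measure $\nu$ in a separable Hilbert space $U$. The space $H$ is continuously and densely embedded in $U$, and $S$ extends to a $C_0$ semigroup on $U$. Throughout the paper we assume that the solution is $H$-valued, that is,
\begin{equation}\label{Hval}
X_t=\int_0^tS(t-s)\,dZ_s\in H\quad\text{a.s., for every }t\in[0,1].
\end{equation}

When $Z$ does not take values in $H$, the process $X$ often has no c\`adl\`ag modification, even in the weak topology of $H$; see \cite{B6,BZ,KR,LZ,Ri}. Peszat and Zabczyk \cite{PZ} studied a weaker property. The process $X$ is \emph{cylindrically c\`adl\`ag} if, for each $z\in H$, the real process $\ip{X_t}{z}$ has a c\`adl\`ag modification. Our aim is to decide when this happens.

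The answer is known in the diagonal stable case. There $Ae_n=-\gamma_ne_n$ for an orthonormal basis $(e_n)$, with $\gamma_n>0$, and $Z=\sum_n\sigma_nL^{(n)}e_n$ with independent standard symmetric $\alpha$-stable processes $L^{(n)}$. The condition is
\begin{equation}\label{diag}
\sum_n\sigma_n^{2\alpha/(2-\alpha)}<\infty .
\end{equation}
This is due to Liu and Zhai \cite{LZ} for $\alpha<1$, and to Bednorz, G\l owienko and Talarczyk \cite{BGT} for all $\alpha<2$. The proof in \cite{BGT} rests on the monotonicity of the functions $e^{-\gamma_nt}$. Outside the diagonal case the function $t\mapsto\ip{S(t)y}{z}$, which is the response to a jump $y$, may have infinite variation. Sufficient conditions that apply to some such equations can be found in \cite{PZ,LZ,BR,GKS}.

We show that the property is decided by the maximal function
$$
G_z(y)=\sup_{0<t\le1}|\ip{S(t)y}{z}| ,
$$
which is well defined for $\nu$-almost every $y$. We treat two cases.
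\begin{itemize}
\item[(A)] The semigroup is arbitrary, $Z$ has no Gaussian part, and there are $\beta\in(0,2)$ and $K<\infty$ such that every Borel seminorm $p:U\to[0,\infty]$ satisfies
$$
\nu(p>\va)\le K\va^{-\beta}\bigl(1+\nu(p>1)\bigr),\qquad 0<\va\le1 .
$$
Every $\alpha$-stable process with $\alpha<2$ has this property.
\item[(B)] The semigroup is analytic on $H$, and $Z$ is an arbitrary cylindrical L\'evy process in $H$. The latter means that $u(Z_1)\to0$ in probability when $u\in U^*\subset H$ tends to $0$ in $H$.
\end{itemize}
Our main result, Theorem \ref{main}, states that in both cases $X$ is cylindrically c\`adl\`ag if and only if
\begin{equation}\label{M}
\lim_{R\to\infty}\nu(G_z>R)=0\qquad\text{for every }z\in H. \tag{M}
\end{equation}
For $\alpha$-stable noise with spectral measure $m$, this is the maximal inequality
\begin{equation}\label{stable}
\int\sup_{0<t\le1}|\ip{S(t)y}{z}|^\alpha\,m(dy)\le K\|z\|^\alpha,\qquad z\in H .
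\end{equation}
So the problem is solved for all stable noises and all $C_0$ semigroups. In case (A) we also treat $CX$ for an arbitrary bounded operator $C$ with values in a Banach space (Theorem \ref{obs}). Outside (A) and (B) we give no characterization, and Example \ref{sharp} shows that \eqref{M} is then insufficient.

The necessity of conditions like \eqref{M} goes back to Rosi\'nski \cite{Ro}. For stable integrals with $\alpha<1$ such conditions are also sufficient, because the jumps are absolutely summable \cite[Chapter 10]{ST}. For $\alpha\ge1$ they are not sufficient in general: Kwapie\'n, Marcus and Rosi\'nski \cite{KMR} showed that $\int_0^tf(t-s)\,dL_s$ can be unbounded for a real stable process $L$ and a continuous $f$. Our theorem shows that this cannot happen to a functional of an $H$-valued stable Ornstein--Uhlenbeck process.

As in \cite{BGT}, we work with a Poisson series with random signs. In case (A) the new idea is to sort the jumps by two sizes at once, $G_z(y)$ and $\|S(t)y\|$. Jumps which are small in $H$ cancel by orthogonality. The remaining ones are so few that they can be estimated one by one through $G_z$. In case (B) the main point is that \eqref{M}, being assumed for all $z$, improves itself to a polynomial bound on $\nu(G_z>\va)$.

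Section 2 contains the Poisson representation. Sections 3 and 4 prove necessity and sufficiency. In Section 5 we apply the criterion to parabolic equations and multiplicative noise, and give the counterexamples.

\section{Representation of solution}

We identify $U^*$ with a dense subspace of $H$ and put $\|y\|=\infty$ for $y\in U\setminus H$. Then $\|\cdot\|$ is lower semicontinuous on $U$, and Borel subsets of $H$ are Borel in $U$. We write $T(t)$ for the adjoint of $S(t)$ in $H$. If $u\in U^*$, then $T(t)u=u\circ S(t)\in U^*$. Fix $M\ge1$ such that $\|S(t)\|\le M$ for $t\le2$. The constants $c$ and $K$ may change from line to line.

\begin{rem}\label{ext}
Every cylindrical L\'evy process in $H$ in the sense of \cite{AR} fits this setting. Following \cite{BRS}, take an injective Hilbert--Schmidt operator $V$ and a large $\omega$. Let $U$ be the completion of $H$ for $\|y\|_U^2=\int_0^\infty e^{-2\omega t}\|VS(t)y\|^2dt$. Then $\|S(t)y\|_U\le e^{\omega t}\|y\|_U$. The embedding is Hilbert--Schmidt, so the noise becomes $U$-valued.
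\end{rem}

Let $U_0=\{y\in U:S(t)y\in H\text{ for all }t>0\}$. This is a Borel subspace of $U$, and for $y\in U_0$ the orbit $S(\cdot)y$ is continuous in $H$ on $(0,\infty)$.

\begin{lem}\label{basic}
The process $X$ is stochastically continuous in $H$, and
\begin{equation}\label{kappa}
\kappa(B):=\int_0^1\!\!\int_B\bigl(\|S(t)y\|^2\wedge1\bigr)\,\nu(dy)\,dt
\end{equation}
is a finite measure on $U$. Moreover, $\nu(U\setminus U_0)=0$.
\end{lem}

\begin{proofof}{Lemma \ref{basic}}
We begin with an observation. Let $\xi,\eta$ be independent and $U$-valued, with $\xi$ symmetric and $\xi+\eta\in H$ a.s. Then $\xi\in H$ a.s. Indeed, by Fubini's theorem $\xi\in y+H$ a.s. for some $y$, and symmetry gives $2y\in H$.

Let $X'$ be an independent copy of $X$. By the observation, the symmetric convolution roots of the law of $X_1-X_1'$ are carried by $H$. So this law is infinitely divisible on $H$. By uniqueness of the L\'evy--Khintchine representation in $U$, its L\'evy measure is, away from $0$, the image of $dt\,(\nu(dy)+\nu(-dy))$ under $(t,y)\mapsto S(t)y$. Hence $\kappa$ is finite and $S(t)y\in H$ for almost all $(t,y)$. Since $H$ is invariant, $\nu(U\setminus U_0)=0$.

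The process $X$ is stochastically continuous in $U$, so it has a jointly measurable $H$-valued modification. Put $d(\xi)=\E(\|\xi\|\wedge1)$. As $X_{t+h}-S(h)X_t$ has the law of $X_h$,
$$
\tfrac12d(X_h)\le\int_0^{1/2}\bigl[d(X_{t+h}-X_t)+d(X_t-S(h)X_t)\bigr]dt .
$$
The right side tends to $0$ with $h$, because translations of a measurable function are continuous in measure. Thus $X_h\to0$ in probability, and right continuity follows. For left continuity we also need $(S(h)-I)X_{t-h}\to0$. This holds because $X_{t-h}$ has the law of $X_t-S(t-h)X_h$.
\end{proofof}

From now on $(E,|\cdot|)$ is a separable Banach space and $C:H\to E$ is a bounded operator. We put
$$
G_C(y)=\sup_{0<t\le1}|CS(t)y|\quad\text{for }y\in U_0,
$$
and $G_C=\infty$ outside $U_0$. This is a Borel seminorm, and $G_z$ corresponds to $C=\ip{\cdot}{z}$.

Let $D$ be the set of dyadic rationals in $[0,1]$. Call $f:D\to E$ \emph{regulated} if it converges along every monotone sequence. Recall that a stochastically continuous process has a c\`adl\`ag modification if and only if it is a.s. regulated on $D$. It has a modification with bounded paths if and only if it is a.s. bounded on $D$.

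\begin{lem}\label{summand}
Let $\xi,\eta$ be independent $E$-valued processes, with $\xi$ stochastically continuous on $[0,1]$. If $\xi+\eta$ is a.s. regulated (bounded) on $D$, then so is $\xi$.
\end{lem}

\begin{proofof}{Lemma \ref{summand}}
By Fubini's theorem there is a deterministic $f$ such that $\xi+f$ is a.s. regulated (bounded) on $D$. The process $\xi$ converges in probability along monotone sequences and is bounded in probability. Hence $f$ is regulated (bounded), and therefore so is $\xi$.
\end{proofof}

By Lemmas \ref{basic} and \ref{summand}, $CX$ has a c\`adl\`ag (bounded) modification if and only if $C(X-X')$ has one. Assumptions (A) and (B), and all our conditions on $\nu$, are preserved when $Z$ is replaced by its symmetrization. \emph{In the proofs of Sections 3 and 4 we may therefore assume that $Z$ is symmetric.}

Then $Z=W+J$, where $W$ is a Wiener process and $J$ is an independent symmetric pure jump process. Accordingly $X=X^W+X^J$. Both summands are $H$-valued, by the observation in the proof of Lemma \ref{basic}. We represent the jumps of $Z$ as $(s_i,\va_iy_i)$. Here $(s_i,y_i)$ are the points of a Poisson measure with intensity $ds\,\nu(dy)$ on $[0,1]\times U_0$, and the $\va_i$ are independent random signs.

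For a symmetric Borel set $B\subset U_0$ with $\nu(B)<\infty$ define the finite sum
$$
X^B_t=\sum_{i:\ s_i<t,\ y_i\in B}\va_iS(t-s_i)y_i .
$$
The process $X-X^B$ is symmetric and independent of the jumps in $B$. Separating the terms of norm larger than $1$ and using orthogonality for the others, we get
\begin{equation}\label{trunc}
\E\bigl(\|X^B_t\|^2\wedge1\bigr)\le\kappa(B).
\end{equation}
So $X^B_t$ converges in probability in $H$ along every increasing sequence of such sets. If the sets exhaust $\nu$, the limit is $X^J_t$, by the L\'evy--It\^o decomposition. This also shows that for symmetric pure jump noise, \eqref{Hval} follows from $\nu(U\setminus U_0)=0$ and $\kappa(U)<\infty$.

We shall use the condition
\begin{equation}\label{L}
\lim_{t\downarrow0}CS(t)y\ \text{ exists in $E$ for $\nu$-almost every }y .
\end{equation}

\begin{lem}\label{crit}
Let $B_n=\{y\in U_0:G_C(y)>2^{-n}\}$. Suppose that $G_C<\infty$ $\nu$-a.e., that $\nu(B_n)<\infty$ for all $n$, and that
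\begin{equation}\label{cauchy}
\lim_{n\to\infty}\sup_{l>n}\E\sup_{t\le1}\bigl|CX_t^{B_l\setminus B_n}\bigr|=0 .
\end{equation}
Then $CX^J$ has a bounded modification. If \eqref{L} holds, it has a c\`adl\`ag modification.
\end{lem}

\begin{proofof}{Lemma \ref{crit}}
Jumps with $G_C=0$ contribute nothing, so $CX^{B_n}_t\to CX^J_t$ in probability. The processes $CX^{B_n}$ have bounded paths, and by \eqref{cauchy} a subsequence converges uniformly a.s. Under \eqref{L} their paths have one-sided limits, and we pass to their right continuous modifications before taking the limit.
\end{proofof}

\section{Necessary condition}

The next statement needs neither (A) nor (B). It is close to results of \cite{Ro} and \cite{LZ}, and we include a short proof.

\begin{theorem}\label{nec}
If $CX$ has a modification with bounded paths, then
\begin{equation}\label{MC}
\lim_{R\to\infty}\nu(G_C>R)=0 .
\end{equation}
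If $CX$ has a c\`adl\`ag modification, then \eqref{L} holds as well.
\end{theorem}

\begin{proofof}{Theorem \ref{nec}}
Let $B=\{y\in U_0:\|y\|_U>1/n\}$ and $G'(y)=\sup_{0<t\le1/2}|CS(t)y|$. Condition on the points $(s_i,y_i)$ with $y_i\in B$. Then $C(X-X^B)$ and the terms of $CX^B$ are independent and symmetric. We apply L\'evy's inequality for the largest summand \cite[Proposition 2.3]{LT} in the supremum norm over $D$, and keep only the points with $s_i<1/2$. This gives
$$
1-\exp\bigl(-\tfrac12\nu(B\cap\{G'>R\})\bigr)\le2\,\P\Bigl(\sup_{t\in D}|CX_t|>R\Bigr).
$$
Letting $n\to\infty$ and then $R\to\infty$, we see that $\nu(G'>R)\to0$.

For every $u\le1/2$ we have $\sup_{1/2\le t\le1}|CS(t)y|\le M\|C\|\,\|S(u)y\|$. Hence
$$
\nu(G_C>R)\le\nu(G'>R)+2\int_0^{1/2}\nu\bigl(y:M\|C\|\,\|S(u)y\|>R\bigr)du .
$$
The last term tends to $0$ by Lemma \ref{basic}, which proves \eqref{MC}.

If $CX$ has a c\`adl\`ag modification, then $CX^B$ is a.s. regulated on $D$ by Lemma \ref{summand}. Conditioning on the event that exactly one point has $y_i\in B$, we obtain \eqref{L} for almost every $y\in B$. Since $n$ is arbitrary, the proof is complete.
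\end{proofof}

When all functionals are considered together, \eqref{L} is automatic. This is a version of the Banach principle.

\begin{lem}\label{banach}
Assume \eqref{M}. Then $\phi(R):=\sup_{\|z\|\le1}\nu(G_z>R)$ tends to $0$ as $R\to\infty$, and \eqref{L} holds for $C=\ip{\cdot}{z}$, for every $z\in H$.
\end{lem}

\begin{proofof}{Lemma \ref{banach}}
Fix $\eta>0$. The sets $\{z:\nu(G_z>n)\le\eta\}$ cover $H$. They are closed, by Fatou's lemma and the lower semicontinuity of $z\mapsto G_z(y)$. By Baire's theorem one of them contains a closed ball, with centre $z_0$ and radius $r>0$. Since $rG_z\le G_{z_0}+G_{z_0+rz}$, we get $\phi(2n/r)\le2\eta$.

For $\tau>0$ and $y\in U_0$ the function $\ip{S(t)y}{T(\tau)z}=\ip{S(t+\tau)y}{z}$ has a limit at $t=0$. So the oscillation of $\ip{S(t)y}{z}$ at $0$ is at most $2G_{z-T(\tau)z}(y)$. By the first part, this tends to $0$ in $\nu$-measure as $\tau\to0$.
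\end{proofof}

\section{Sufficient condition}

We now show that the conditions of Section 3 are sufficient.

\begin{theorem}\label{main}
Assume \eqref{Hval} and either {\rm(A)} or {\rm(B)}. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ is cylindrically c\`adl\`ag;
\item[(ii)] for every $z\in H$ the process $\ip{X}{z}$ has a modification with bounded paths;
\item[(iii)] condition \eqref{M} holds.
\end{itemize}
\end{theorem}

\begin{theorem}\label{obs}
Assume \eqref{Hval} and {\rm(A)}, and let $C:H\to E$ be bounded. Then $CX$ has a modification with bounded paths if and only if \eqref{MC} holds. It has a c\`adl\`ag modification if and only if \eqref{MC} and \eqref{L} hold.
\end{theorem}

We record some consequences before giving the proofs.

\begin{ex}
If $Z$ is $\alpha$-stable with $0<\alpha<2$, then
$$
\nu(B)=\int_U\int_0^\infty1_B(ry)\,r^{-1-\alpha}\,dr\,m(dy)
$$
for a $\sigma$-finite measure $m$, and $\nu(p>R)=\alpha^{-1}R^{-\alpha}\int p^\alpha dm$. Thus (A) holds, and \eqref{MC} means that $\int G_C^\alpha\,dm<\infty$. By Lemma \ref{banach}, \eqref{M} is equivalent to \eqref{stable}.

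In particular, let $Z=\sum_n\sigma_nL^{(n)}f_n$ with $L^{(n)}$ as in \eqref{diag} and arbitrary vectors $f_n$. Then $X$ is cylindrically c\`adl\`ag if and only if
$$
\sum_n\sigma_n^\alpha\sup_{0<t\le1}|\ip{S(t)f_n}{z}|^\alpha<\infty\qquad\text{for all }z\in H .
$$
In the diagonal case the supremum equals $|\ip{e_n}{z}|$, and we recover \eqref{diag}.
\end{ex}

\begin{rem}
Let $\nu$ be the image of $m\otimes\rho$ under $(y,r)\mapsto ry$, with $m$ finite. Suppose that $\bar\rho(r)=\rho(|x|>r)$ is regularly varying at $0$ with index larger than $-2$. Potter's bounds give $\bar\rho(\va r)\le K\va^{-\beta}(1+\bar\rho(r))$ with some $\beta<2$, so $\nu$ satisfies the inequality in (A). This covers the usual tempered stable and gamma noises on bounded domains.
\end{rem}

\begin{col}\label{three}
Under {\rm(A)} the following are equivalent: $X$ has a c\`adl\`ag modification in $H$; $X$ has a weakly c\`adl\`ag modification; $X$ has a modification bounded in $H$; $\nu$ is a L\'evy measure on $H$.
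\end{col}

Indeed, weakly c\`adl\`ag paths are bounded. We have $\|y\|\le G_I(y)\le M\|y\|$ by lower semicontinuity of the norm. So under (A), condition \eqref{MC} for $C=I$ means that $\nu(U\setminus H)=0$ and $\int(\|y\|^2\wedge1)\,d\nu<\infty$. In that case \eqref{L} holds by strong continuity. For cylindrical semistable noise compare \cite{LZ}, and for $H$-valued Gaussian noise with a general semigroup see \cite{VW}.

\begin{proofof}{Theorem \ref{obs}}
By Theorem \ref{nec} and Lemma \ref{crit}, it suffices to deduce the hypotheses of that lemma from \eqref{MC}. Clearly $G_C<\infty$ a.e. We apply (A) to $G_C/R$ with $R$ large, and to the seminorms $\|S(t)\cdot\|$. Since $\kappa$ is finite, for $0<\va\le1$ we get
\begin{equation}\label{tails}
\nu(G_C>\va)\le K\va^{-\beta},\qquad\int_0^1\nu\bigl(y:\|S(t)y\|>\va\bigr)dt\le K\va^{-\beta}.
\end{equation}

Fix $k\ge1$, and put $B=B_k\setminus B_{k-1}$ and $r=2^{-k/2}$. In this proof we consider only the points with $y_i\in B$. For $s\in[0,1]$ define
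$$
V_s=\sum_{s_i<s}\va_iS(s-s_i)y_i\,1_{\|S(s-s_i)y_i\|\le r},\qquad
N_s=\sum_{s_i<s}1_{\|S(s-s_i)y_i\|>r}.
$$
Given $t$, let $s_l$ be the last point before $t$; if there is none, then $X^B_t=0$. By the semigroup property, the points which enter $V_{s_l}$ contribute $CS(t-s_l)V_{s_l}$ to $CX^B_t$. There are $1+N_{s_l}$ other points before $t$, and each contributes at most $G_C(y_i)\le2^{1-k}$ in norm. Therefore
$$
\sup_{t\le1}|CX^B_t|\le\max_l\Phi_{s_l},\qquad\text{where}\quad\Phi_s=M\|C\|\,\|V_s\|+2^{1-k}(1+N_s).
$$
The variable $\Phi_s$ depends only on the points strictly before $s$. So for every integer $n\ge1$ the Mecke formula \cite[Theorem 4.1]{LP} gives
\begin{equation}\label{mecke}
\E\sup_{t\le1}|CX^B_t|^{2n}\le\E\sum_l\Phi_{s_l}^{2n}=\nu(B)\int_0^1\E\Phi_s^{2n}\,ds .
\end{equation}

It remains to estimate moments at a fixed time. Let $0\le f\le b$ and let $\xi=\sum_if(s_i,y_i)$ have mean $a$. The $j$-th cumulant of $\xi$ is at most $ab^{j-1}\le(a+b)^j$, so $\|\xi\|_{L^n}\le c_n(a+b)$. By \eqref{tails} this gives $\|N_s\|_{L^{2n}}\le cr^{-\beta}$. Also by \eqref{tails},
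$$
\int_0^1\!\!\int\|S(t)y\|^21_{\|S(t)y\|\le r}\,\nu(dy)\,dt\le\int_0^r2Ku^{1-\beta}du=cr^{2-\beta}.
$$
Applying the Khintchine--Kahane inequality to the signs, we obtain
$$
\bigl(\E\|V_s\|^{2n}\bigr)^{1/n}\le c\Bigl\|\sum_{s_i<s}\|S(s-s_i)y_i\|^21_{\|S(s-s_i)y_i\|\le r}\Bigr\|_{L^n}\le c(r^{2-\beta}+r^2).
$$
With $\theta=(2-\beta)/4>0$ it follows that $\|\Phi_s\|_{L^{2n}}\le c(2^{-\theta k}+2^{-2\theta k})$, where $c$ does not depend on $k$ or $s$. Since $\nu(B)\le K2^{\beta k}$, inequality \eqref{mecke} with $n\ge\beta/\theta$ yields
$$
\E\sup_{t\le1}\bigl|CX_t^{B_k\setminus B_{k-1}}\bigr|\le c\,2^{-\theta k/2}.
$$
Summing over $k$ proves \eqref{cauchy}.
\end{proofof}

We turn to case (B). Since $S$ is analytic, we may enlarge $M$ so that
\begin{equation}\label{anal}
\|T'(t)\|=\|A^*T(t)\|\le M/t,\qquad0<t\le2 .
\end{equation}
The characteristic exponent of the symmetric process $Z$ is
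$$
\psi(u)=\tfrac12\E u(W_1)^2+\int(1-\cos u(y))\,\nu(dy),\qquad u\in U^* .
$$
By (B) it is bounded for small $\|u\|$. As $\psi(2u)\le4\psi(u)$, we have $\psi(u)\le K(1+\|u\|^2)$. In particular $\E u(W_1)^2\le K\|u\|^2$. Averaging $\psi(\lambda u)$ over $\lambda\in[0,1]$ gives $\int(u(y)^2\wedge1)\,d\nu\le K(1+\|u\|^2)$. We take $u=T(t)z$ with $z\in U^*$ and then use Fatou's lemma. The result is
\begin{equation}\label{weak}
\int\bigl(\ip{S(t)y}{z}^2\wedge1\bigr)\,\nu(dy)\le K(1+\|z\|^2),\qquad z\in H,\quad0<t\le1 .
\end{equation}

The first lemma is deterministic. It is an analogue of the Gurarii--James estimates for basic sequences, and its proof uses a triangular array as in James's work on super-reflexivity \cite{Ja}.

\begin{lem}\label{orbit}
Assume \eqref{anal}. There are $K,q<\infty$ with the following property. For $\|z\|\le1$ and $0<\va\le1$, one can divide $[0,1]$ into at most $K\va^{-q}$ closed intervals, on each of which the orbit $T(\cdot)z$ has diameter at most $\va$.
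\end{lem}

\begin{proofof}{Lemma \ref{orbit}}
Let $n(\va)\le\infty$ be the least number of intervals which suffices for all $\|z\|\le1$. We first show that $n(1/4)<\infty$.

Given $z$, let $t_0=0$, and let $t_{k+1}$ be the first time after $t_k$ at which the orbit is at distance $1/8$ from $T(t_k)z$. By \eqref{anal}, $t_{k+1}\ge e^{1/(8M)}t_k$ as long as $t_{k+1}\le1$. Suppose that $n(1/4)=\infty$. Then, for suitable $z$, arbitrarily many of these steps fit into $[0,1]$. Keeping only widely spaced steps, for every $N$ we find $\|z\|\le1$ and $0<a_1<b_1<\dots<a_N<b_N\le1$ such that
$$
a_{k+1}\ge N^2b_k,\qquad\|d_k\|=1/8,\quad\text{where }d_k=T(a_k)z-T(b_k)z .
$$
Put $x_l=T(a_l/N)z$ and $f_k=(T(a_k)-T(b_k))^*d_k$. These vectors have norm at most $M$, and $\ip{f_k}{x_l}=\ip{d_k}{T(a_l/N)d_k}$. By \eqref{anal},
$$
\|T(a_l/N)d_k-d_k\|\le2M/N\quad(l\le k),\qquad\|T(a_l/N)d_k\|\le M/N\quad(l>k).
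$$
So $\ip{f_k}{x_l}$ differs from $\frac1{64}1_{l\le k}$ by at most $M/N$. Hilbert's inequality, applied in each coordinate, gives
$$
\Bigl|\sum_{k\ne l}\frac{\ip{f_k}{x_l}}{k-l}\Bigr|\le\pi M^2N .
$$
Hence $\frac1{64}\sum_{l<k\le N}(k-l)^{-1}\le(\pi M^2+M)N$. The sum on the left is at least $\log N!$, which is a contradiction for large $N$.

Now let $[a,b]$ be an interval on which the orbit has diameter at most $1/4$, and let $w=T(a)z-T(b)z$. For $t\in[a,b]$,
$$
T(t)z=T(t-a)w+T(t-a+b)z .
$$
Since $\|w\|\le1/4$, we can divide $[a,b]$ into at most $n(2\va)$ intervals on which the first term has diameter at most $\va/2$. The second term is $M/b$-Lipschitz, so at most $2M/\va$ further division points do the same for it. Thus
$$
n(\va)\le n(1/4)\bigl(n(2\va)+2M/\va\bigr).
$$
Iterating this inequality gives a polynomial bound.
\end{proofof}

\begin{lem}\label{improve}
Assume {\rm(B)} and \eqref{M}. Then there are $K<\infty$ and $q\ge1$ such that
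$$
\nu(G_z>\va)\le K\va^{-q}\qquad\text{for all }\|z\|\le1,\ 0<\va\le1 .
$$
\end{lem}

\begin{proofof}{Lemma \ref{improve}}
By Lemma \ref{banach} there is $R$ with $\phi(R)\le1$. Let $[a,a+h]$ be one of the intervals given by Lemma \ref{orbit}. Put
$$
x=T(a)z,\qquad v=\frac1h\int_0^hT(u)x\,du,\qquad w=x-v,\qquad w'=hA^*v=T(h)x-x .
$$
Then $\|w\|\le\va$, $\|w'\|\le\va$ and $\|v\|\le M$. For $y\in U_0$ and $0<u\le h$,
$$
\ip{S(a+u)y}{z}=\ip{S(u)y}{w}+\ip{S(h)y}{v}-\frac1h\int_u^h\ip{S(r)y}{w'}\,dr .
$$
The absolute value of the right side is at most $G_w(y)+G_{w'}(y)+|\ip{S(h)y}{v}|$. By the choice of $R$ and by \eqref{weak}, this sum exceeds $(2R+1)\va$ on a set of measure at most $2+K\va^{-2}$. Summing over the intervals, we obtain a polynomial bound for $\nu(G_z>(2R+1)\va)$, and the lemma follows.
\end{proofof}

\begin{proofof}{Theorem \ref{main}}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem \ref{nec}. Assume (iii) and fix $z$ with $\|z\|\le1$. By Lemma \ref{banach}, \eqref{L} holds for $C=\ip{\cdot}{z}$. In case (A) we conclude by Theorem \ref{obs}. From now on we assume (B).

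\smallskip\noindent\emph{The Gaussian part.} For $z\in U^*$, the It\^o isometry and \eqref{anal} give
$$
\E\ip{X^W_{t+h}-X^W_t}{z}^2\le K\Bigl(M^2h+\int_0^1\min(2M,Mh/u)^2du\Bigr)\le ch .
$$
By approximation this holds for every $z$ in the unit ball of $H$. So the Gaussian process $\ip{X^W}{z}$ has a continuous modification. By Lemmas \ref{crit} and \ref{improve}, it remains to prove \eqref{cauchy}.

\smallskip\noindent\emph{Splitting the jumps.} Write $g(t,y)=\ip{S(t)y}{z}$. Let $\delta=1/(4q)$, with $q$ from Lemma \ref{improve}. For $j\ge0$ put $\Delta_j=(2^{-j-1},2^{-j}]$ and
$$
w_j=2^{-j}A^*T(2^{-j-1})z,\qquad F_j=\{y\in U_0:\max(G_z(y),G_{w_j}(y))>2^{-\delta j}\}.
$$
Since $\|w_j\|\le2M$, Lemma \ref{improve} gives $\nu(F_j)\le K2^{j/4}$.

Let $B=B_l\setminus B_n$, so that $0<G_z\le2^{-n}$ on $B$. We write $\ip{X^B_t}{z}=\sum_jP^j_t+\sum_jR^j_t$, where
$$
P^j_t=\sum_{t-s_i\in\Delta_j,\ y_i\in B\setminus F_j}\va_ig(t-s_i,y_i),\qquad
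R^j_t=\sum_{t-s_i\in\Delta_j,\ y_i\in B\cap F_j}\va_ig(t-s_i,y_i).
$$

\smallskip\noindent\emph{The terms $P^j$.} Let $\Delta_j=(a,b]$. For $r\in\Delta_j$ define
$$
h_0(y)=g(b,y)1_{B\setminus F_j}(y),\qquad h_r(y)=\ip{S(r-a)y}{w_j}1_{B\setminus F_j}(y).
$$
Each of these functions is bounded by $2^{-\delta j}\le1$. By \eqref{weak}, its norm $\|h\|_2$ in $L^2(\nu)$ is therefore at most a constant $K$. For such a function let $L_t(h)=\sum_{s_i<t}\va_ih(y_i)$, $t\le1$.

On $B\setminus F_j$ we have $\partial_rg(r,y)=h_r(y)/b$, so $g(u,y)=h_0(y)-b^{-1}\int_u^bh_r(y)\,dr$ for $u\in\Delta_j$. Consequently
$$
P^j_t=\bigl(L_{t-a}-L_{t-b}\bigr)(h_0)-\frac1b\int_a^b\bigl(L_{t-a}-L_{t-r}\bigr)(h_r)\,dr .
$$
The process $L(h)$ is the left continuous version of a symmetric compound Poisson process, and $\E L_b(h)^4=3b^2\|h\|_2^4+b\|h\|_4^4$. We apply Doob's inequality on each of the $2^j$ dyadic intervals of length $b$ and obtain
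$$
\E\sup_{|t-s|\le b}|L_t(h)-L_s(h)|^4\le c\bigl(2^{-j}\|h\|_2^4+\|h\|_4^4\bigr)\le c\,2^{-2\delta j}\|h\|_2^2 .
$$
Thus
$$
\E\sup_t|P^j_t|\le c\,2^{-\delta j/2}\Bigl(\|h_0\|_2^{1/2}+\frac1b\int_a^b\|h_r\|_2^{1/2}dr\Bigr).
$$
The right side can only increase if $B$ is replaced by $\{0<G_z\le2^{-n}\}$, and the norms are then still at most $K$. These sets decrease to the empty set. By dominated convergence, $\sum_j\E\sup_t|P^j_t|\to0$ as $n\to\infty$, uniformly in $l$.

\smallskip\noindent\emph{The terms $R^j$.} Let $\xi_j$ be the number of ordered pairs $i\ne i'$ with $y_i,y_{i'}\in F_j$ and $|s_i-s_{i'}|\le2^{-j}$. Then
$$
\E\xi_j\le2^{1-j}\nu(F_j)^2\le c\,2^{-j/2}.
$$
Fix $t$. Call a point which occurs in $R^j_t$ \emph{isolated} if it belongs to none of the pairs counted by $\xi_j$. The sum $\sum_jR^j_t$ has at most $\sum_j\xi_j$ terms which are not isolated, and every term is at most $2^{-n}$ in absolute value.

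Each $R^j_t$ contains at most one isolated point. List these points as $i_1,i_2,\dots$, with levels $j_1<j_2<\cdots$. For $k\ge2$, both $s_{i_k}$ and $s_{i_{k-1}}$ lie in $[t-2^{-j_{k-1}},t)$. As $i_{k-1}$ is isolated, $y_{i_k}\notin F_{j_{k-1}}$. Hence $G_z(y_{i_k})\le2^{-\delta j_{k-1}}$. We conclude that
$$
\sup_t\sum_j|R^j_t|\le2^{-n}\Bigl(1+\sum_j\xi_j\Bigr)+\sum_j\min\bigl(2^{-n},2^{-\delta j}\bigr).
$$
The expectation of the right side does not depend on $l$ and tends to $0$. This proves \eqref{cauchy}.
\end{proofof}

\section{Parabolic equations, multiplicative noise and counterexamples}

For the standard parabolic models, \eqref{M} follows from classical maximal theorems.

\begin{theorem}\label{appl}
Assume \eqref{Hval}. Then $X$ is cylindrically c\`adl\`ag in each of the following cases.
\begin{itemize}
\item[(i)] $H=L^2(\mathcal O,\mu)$ with $\mu$ finite, $S$ is a symmetric sub-Markovian semigroup, and $Z$ is any homogeneous L\'evy white noise on $(\mathcal O,\mu)$.
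\item[(ii)] $S$ is analytic, and $Z$ is a standard cylindrical Wiener process in $H$ time-changed by any independent subordinator.
\end{itemize}
\end{theorem}

Case (i) includes the heat equation on a bounded domain. For that equation the c\`adl\`ag property is known in Sobolev spaces of order less than $-d/2$ \cite{CDH}, which covers test functions of smoothness greater than $d/2$. Under \eqref{Hval} we obtain all square integrable test functions, for instance indicators. Case (ii) includes the canonical $\alpha$-stable noise, for which there is no weakly c\`adl\`ag modification in infinite dimension (\cite{Ri} and Corollary \ref{three}).

\begin{proofof}{Theorem \ref{appl}}
Both cases fall under (B), and we take $U$ as in Remark \ref{ext}. In both, $\nu$ is the image of $m\otimes\rho$ under $(y,r)\mapsto ry$, where $m$ is finite and $\rho$ is a L\'evy measure on $\R$. We may assume $\rho\ne0$. We have
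$$
\nu(G_z>R)\le\iint\bigl(R^{-2}r^2G_z(y)^2\wedge1\bigr)\,m(dy)\,\rho(dr).
$$
For $R\ge1$ the integrand is at most $(r^2\wedge1)(1+G_z^2)$. So \eqref{M} holds as soon as $G_z\in L^2(m)$ for every $z$.

In case (i), $m$ is the image of $\mu$ under $x\mapsto\delta_x\in U$, where $u(\delta_x)=u(x)$ a.e. for $u\in U^*$. By approximation, $\ip{S(t)\delta_x}{z}=S(t)z(x)$ a.e. for each $t>0$ and $z\in H$. Stein's maximal theorem \cite[Chapter III]{St} states that $\sup_{t>0}|S(t)z|\in L^2(\mu)$ for $z\in L^2(\mu)$, as required.

In case (ii), $m$ is the law of the cylindrical Wiener process at time $1$, and $\rho$ is the image of the L\'evy measure of the subordinator under $r\mapsto\sqrt r$. Under $m$, $G_z$ is the supremum of the absolute value of the isonormal Gaussian process over the orbit $\{T(t)z:0<t\le1\}$. By Lemma \ref{orbit} this orbit has polynomial covering numbers. Dudley's entropy bound \cite[Chapter 11]{LT} gives $G_z\in L^2(m)$.
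\end{proofof}

The estimates also pass to bounded multiplicative noise. Let $Z$ be a symmetric pure jump L\'evy process with respect to a filtration $(\mathcal F_t)$. Let $\sigma(s,y)$ be a bounded predictable real function with $\sigma(s,-y)=\sigma(s,y)$. Put
$$
X^{\sigma,B}_t=\sum_{s<t,\ \Delta Z_s\in B}\sigma(s,\Delta Z_s)\,S(t-s)\Delta Z_s .
$$
By symmetry the terms with $\|S(t-s)\Delta Z_s\|\le1$ have compensator zero, so \eqref{trunc} holds for $X^{\sigma,B}$ up to a constant. Let $X^\sigma_t$ be the limit in probability as $B$ exhausts $\nu$. For white noise and $\sigma(s,r\delta_x)=f(u(s,x))$, this is the stochastic convolution in the equation $du=Au\,dt+f(u)\,dZ$ with bounded $f$.

\begin{prop}\label{mult}
Under \eqref{Hval}, \eqref{M} and either {\rm(A)} or {\rm(B)}, the process $X^\sigma$ is cylindrically c\`adl\`ag.
\end{prop}

\begin{proofof}{Proposition \ref{mult}}
We may assume $|\sigma|\le1$. Let $(s_i,x_i)$ be the jumps of $Z$ in $B$, in chronological order. Take independent variables $\vartheta_i$, uniform on $[-1,1]$ and independent of $\mathcal F_1$, and reveal $\vartheta_i$ at time $s_i$. Let $\eta_i$ be the sign of $\sigma(s_i,x_i)-\vartheta_i$. The point process $(s_i,\eta_ix_i)$ has compensator
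$$
ds\int_B\Bigl(\frac{1+\sigma(s,x)}2\,\delta_x+\frac{1-\sigma(s,x)}2\,\delta_{-x}\Bigr)\nu(dx)=ds\,\nu|_B ,
$$
so it is Poisson \cite[Theorem II.4.8]{JS}. The process $\tilde X^B$ built from it therefore has the law of $X^B$. Averaging $\tilde X^B$ over the $\vartheta_i$ gives $X^{\sigma,B}$. By Jensen's inequality,
$$
\E\sup_t|\ip{X^{\sigma,B}_t}{z}|\le\E\sup_t|\ip{X^B_t}{z}| .
$$
So \eqref{cauchy} holds for $X^\sigma$, and the proof of Lemma \ref{crit} applies.
\end{proofof}

The next example shows that \eqref{diag} is no longer sufficient when the directions of the noise are not eigenvectors of $A$. It adapts the Hilbert matrix construction of Menshov's divergent orthogonal series \cite{KS}.

\begin{ex}
Let $Ae_n=-\gamma_ne_n$ with $0<\gamma_n\to\infty$; the Dirichlet Laplacian on an interval is an example. Let $\|y\|_U=\|A^{-1}y\|$, $\alpha\in(0,2)$ and $r=2\alpha/(2-\alpha)$.

For each $k\ge1$ take an integer $N=N_k\ge\exp(4^k)$. Choose $2N$ basis vectors $v_1,\dots,v_{2N}$ not used before, with eigenvalues $-\lambda_l$, where $\lambda_l\ge(2^kN)^{1+1/\alpha}$. Let the $\lambda_l$ increase so fast that for each $n\le N$ there is $t_n\in(0,1]$ with $|e^{-\lambda_lt_n}-1_{l\le n}|\le1/N$ for all $l\le N$.

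The $N\times N$ matrix with entries $h_{nl}=1/(\pi(n-l))$ and zero diagonal is a contraction. So there are orthonormal vectors $f_1,\dots,f_N$ in the span of the $v_l$ with $\ip{f_n}{v_l}=h_{nl}$ for $l\le N$. For the unit vector $z_k=N^{-1/2}\sum_{l\le N}v_l$ and $n\ge N/2$,
$$
G_{z_k}(f_n)\ge\ip{f_n}{S(t_n)z_k}\ge\frac{\log n}{\pi\sqrt N}-\frac1N\ge c\,\frac{\log N}{\sqrt N}.
$$
Give each of these $f_n$ the weight $\sigma_n=2^{-k}N^{-1/r}$, and let $Z=\sum\sigma_nL^{(n)}f_n$, with the sum taken over all blocks.

The system $(f_n)$ is orthonormal and $\sum\sigma_n^r<\infty$. The lower bound on the $\lambda_l$ gives $\sum\|f_n\|_U^\alpha<\infty$ and $\sum\int_0^1\|S(t)f_n\|^\alpha dt<\infty$. So $Z$ is $U$-valued and \eqref{Hval} holds. However, $\alpha/r+\alpha/2=1$, and hence
$$
\sum_n\sigma_n^\alpha G_{z_k}(f_n)^\alpha\ge c\,(2^{-k}\log N_k)^\alpha\to\infty .
$$
Thus \eqref{stable} fails, and $X$ is not cylindrically c\`adl\`ag.
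\end{ex}

Finally, we show that the scaling inequality cannot be dropped from (A), and that neither assumption can be dropped from (B).

\begin{ex}\label{sharp}
Let $H=\bigoplus_nH_n$, and let $N_n\ge n$ be integers chosen below. On $H_n$ we take a compound Poisson noise with L\'evy measure $\nu_n$, independently for different $n$. With $N=N_n$, consider either of the following models.
\begin{itemize}
\item[(i)] $H_n=\R$, $S(t)=e^{-N^3t}$, $\nu_n=\frac N2(\delta_1+\delta_{-1})$ and $z_n=1$. Here $S$ is analytic.
\item[(ii)] $H_n=L^2(0,1)$ and $S(t)f(x)=f(x+N^3t)1_{x+N^3t<1}$. With $\varphi_l=\sqrt N\,1_{((l-1)/N,\,l/N)}$, let $\nu_n=\frac12\sum_{l\le N}(\delta_{\varphi_l}+\delta_{-\varphi_l})$ and $z_n=\varphi_1$. Here $Z$ is cylindrical, since $\E u(Z_1)^2\le\|u\|^2$.
\end{itemize}
For $U$ we take a suitably weighted sum of the $H_n$. In both models $\kappa(U)\le\sum N_n^{-2}<\infty$, so \eqref{Hval} holds. Also $G_z\le\|z\|$ $\nu$-a.e., so \eqref{M} holds.

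Let $Y^n$ be the c\`adl\`ag version of $\ip{X}{z_n}$, and let $I\subset(0,1)$ be an open interval. With probability tending to $1$ as $N\to\infty$, the jumps in $H_n$ are at least $N^{-5/2}$ apart and a jump with positive sign occurs in the left half of $I$. In both models $Y^n$ then exceeds $1/2$ within time $N^{-3}$ of that jump. Hence $\P(\sup_IY^n>1/2)\to1$.

A right continuous function which exceeds a level somewhere in $(0,1)$ does so on an interval. Since the $Y^n$ are independent, we can therefore choose $N_n$ inductively so that
$$
\P\Bigl(\sup_{0<t<1}\sum_{k\le n}\frac{Y^k_t}k>\sum_{k\le n}\frac1{2k}\Bigr)>\frac12\qquad\text{for all }n .
$$
Let $z=\sum_kz_k/k\in H$. By L\'evy's inequality, $\sup_{t\in D}|\ip{X_t}{z}|=\infty$ with probability at least $1/4$. So $X$ is not cylindrically c\`adl\`ag.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AR} D. Applebaum, M. Riedle, Cylindrical L\'evy processes in Banach spaces, Proc. London Math. Soc. 101 (2010).

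\bibitem{BR} A. Basse-O'Connor, J. Rosi\'nski, On the uniform convergence of random series in Skorohod space and representations of c\`adl\`ag infinitely divisible processes, Ann. Probab. 41 (2013).

\bibitem{BGT} W. Bednorz, G. G\l owienko, A. Talarczyk, Time regularity of L\'evy-type evolution in Hilbert spaces and of some $\alpha$-stable processes, Electron. Commun. Probab. 26 (2021); arXiv:2008.06308.

\bibitem{BRS} V. I. Bogachev, M. R\"ockner, B. Schmuland, Generalized Mehler semigroups and applications, Probab. Theory Related Fields 105 (1996).

\bibitem{B6} Z. Brze\'zniak, B. Goldys, P. Imkeller, S. Peszat, E. Priola, J. Zabczyk, Time irregularity of generalized Ornstein--Uhlenbeck processes, C. R. Math. Acad. Sci. Paris 348 (2010).

\bibitem{BZ} Z. Brze\'zniak, J. Zabczyk, Regularity of Ornstein--Uhlenbeck processes driven by a L\'evy white noise, Potential Anal. 32 (2010).

\bibitem{CDH} C. Chong, R. C. Dalang, T. Humeau, Path properties of the solution to the stochastic heat equation with L\'evy noise, Stoch. Partial Differ. Equ. Anal. Comput. 7 (2019).

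\bibitem{GKS} D. Grahovac, P. Kevei, O. Sauri, Path properties of L\'evy driven mixed moving average processes, arXiv:2602.01735.

\bibitem{JS} J. Jacod, A. N. Shiryaev, Limit Theorems for Stochastic Processes, 2nd ed., Springer, 2003.

\bibitem{Ja} R. C. James, Super-reflexive spaces with bases, Pacific J. Math. 41 (1972).

\bibitem{KS} B. S. Kashin, A. A. Saakyan, Orthogonal Series, American Mathematical Society, 1989.

\bibitem{KR} U. Kumar, M. Riedle, The stochastic Cauchy problem driven by a cylindrical L\'evy process, Electron. J. Probab. 25 (2020).

\bibitem{KMR} S. Kwapie\'n, M. B. Marcus, J. Rosi\'nski, Two results on continuity and boundedness of stochastic convolutions, Ann. Inst. H. Poincar\'e Probab. Statist. 42 (2006).

\bibitem{LP} G. Last, M. Penrose, Lectures on the Poisson Process, Cambridge University Press, 2018.

\bibitem{LT} M. Ledoux, M. Talagrand, Probability in Banach Spaces, Springer, 1991.

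\bibitem{LZ} Y. Liu, J. Zhai, Time regularity of generalized Ornstein--Uhlenbeck processes with L\'evy noises in Hilbert spaces, J. Theoret. Probab. 29 (2016).

\bibitem{PZ} S. Peszat, J. Zabczyk, Time regularity of solutions to linear equations with L\'evy noise in infinite dimensions, Stochastic Process. Appl. 123 (2013).

\bibitem{Ri} M. Riedle, Stable cylindrical L\'evy processes and the stochastic Cauchy problem, Electron. Commun. Probab. 23 (2018).

\bibitem{Ro} J. Rosi\'nski, On path properties of certain infinitely divisible processes, Stochastic Process. Appl. 33 (1989).

\bibitem{ST} G. Samorodnitsky, M. S. Taqqu, Stable Non-Gaussian Random Processes, Chapman \& Hall, 1994.

\bibitem{St} E. M. Stein, Topics in Harmonic Analysis Related to the Littlewood--Paley Theory, Princeton University Press, 1970.

\bibitem{VW} M. Veraar, J. van Winden, No free lunch for continuity of stochastic convolutions, arXiv:2609.12688.

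\end{thebibliography}

\end{document}
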